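\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Bin}{Bin}

\title{Shotgun assembly of random graphs\\ from balls of radius one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Erd\H{o}s-R\'enyi random graph $G(n,p)$ becomes reconstructible from its balls of radius 1 at the sharp threshold $p=\frac{\sqrt3}{2}n^{-1/2}(\ln n)^{1/2}$, and from its balls of radius 2 at the sharp threshold $p=\frac{\sqrt3}{2}n^{-3/4}(\ln n)^{1/4}$. For radius 1 the threshold was known up to a polylogarithmic factor, and for radius 2 even its exponent was open. This answers two questions of Johnston, Kronenberg, Roberts, and Scott, who settled the case of radius at least 3. The main step shows that a substantially different graph with the same balls would act as a backup copy from which deleted edges can be restored, and that a random graph has no such redundancy. The last obstruction to disappear is an exchange of two edges that lie on no short cycle.
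\end{abstract}

\section{Introduction}
\label{sc:intro}

For a vertex $v$ of a graph $G$, the \emph{$r$-ball} $B^G_r(v)$ is the subgraph induced by the vertices at distance at most $r$ from $v$, rooted at $v$. In the \emph{shotgun assembly problem}, one receives the $r$-balls of $G$ as unlabeled rooted graphs, in no particular order, and has to put $G$ together. We call $G$ \emph{$r$-reconstructible} if every graph with the same multiset of isomorphism types of $r$-balls is isomorphic to $G$. We study this property for the random graph $G(n,p)$ on the vertex set $[n]=\{1,\ldots,n\}$. As usual, \emph{whp} means with probability tending to 1 as $n\to\infty$.

The problem was introduced by Mossel and Ross \cite{MR}, who proved that $G(n,p)$ is whp 3-reconstructible if $np\gg\ln^2n$. Johnston, Kronenberg, Roberts, and Scott \cite{JKRS} later determined the threshold for every fixed $r\ge3$. For such radii, reconstruction rests on the fact that a ball of radius $r-1$ typically identifies its center. Each $r$-ball then reveals the identities of the neighbors of its root.

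The radii 1 and 2 behave differently, because a ball says very little about any single neighbor of its root. Gaudio and Mossel \cite{GM} considered $p=n^{-\alpha}$ with $0<\alpha<1$. They showed that $G(n,p)$ is whp 1-reconstructible for $\alpha<1/3$ and not for $\alpha>1/2$, and that it is whp 2-reconstructible for $1/2<\alpha<3/5$ and not for $\alpha>3/4$. For $r=1$, Huang and Tikhomirov \cite{HT} found the correct exponent by proving reconstructibility for $p\ge n^{-1/2}\ln^Cn$, where $C$ is a large constant. For $r=2$, reconstructibility was extended in \cite{JKRS} to $p\ge n^{-2/3-\delta_0}$, where $\delta_0>0$ is a small constant. The same paper shows that reconstruction fails up to a small multiple of $n^{-1/2}(\ln n)^{1/2}$ for $r=1$, and up to a small multiple of $n^{-3/4}(\ln n)^{1/4}$ for $r=2$.

To our knowledge, these are the best bounds to date. They leave a polylogarithmic gap for $r=1$ and a polynomial gap for $r=2$. The authors of \cite{JKRS} asked for the two thresholds, and in particular whether their lower bounds are close to the truth. We determine both thresholds, including the constant factors. Set
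$$
p_1=\frac{\sqrt3}{2}\left(\frac{\ln n}{n}\right)^{1/2},\qquad p_2=\frac{\sqrt3}{2}\left(\frac{\ln n}{n^3}\right)^{1/4}.
$$

\begin{theorem}\label{thm:threshold}
There is a constant $p_0>0$ such that the following holds for $r\in\{1,2\}$ and every fixed $\varepsilon>0$.
\begin{enumerate}[\bf 1.]
\item If $(1+\varepsilon)p_r\le p\le p_0$, then $G(n,p)$ is whp $r$-reconstructible.
\item If $n^{-5/4}\ll p\le(1-\varepsilon)p_r$, then $G(n,p)$ is whp not $r$-reconstructible.
\end{enumerate}
\end{theorem}

The outer parts of these ranges are covered by \cite{HT,JKRS}. The remaining parts follow from two more precise statements, whose proofs do not use those papers. The natural parameter is
$$
k=n^{2r-1}p^{2r},
$$
which is asymptotically the expected number of cycles of length $2r+1$ through a given edge. The equality $p=p_r$ is equivalent to $k=c_r\ln n$, where
$$
c_1=\frac34,\qquad c_2=\frac9{16}.
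$$
For a fixed $r$, we call graphs $G$ and $H$ on $[n]$ \emph{twins} if $B_r^G(v)\cong B_r^H(v)$, as rooted graphs, for every $v\in[n]$.

\begin{theorem}\label{thm:unique}
Fix $r\in\{1,2\}$ and $\varepsilon,\delta>0$. If $k\ge(c_r+\varepsilon)\ln n$ and $(np)^{2r-1}\le n^{1-\delta}$, then whp $G(n,p)$ has no twin other than itself.
\end{theorem}

Below the threshold, a twin can be obtained by the smallest change that preserves the degrees.

\begin{theorem}\label{thm:switch}
Fix $r\in\{1,2\}$ and $\varepsilon>0$. If $\varepsilon\ln n\le k\le(c_r-\varepsilon)\ln n$, then whp $G(n,p)$ has a non-isomorphic twin that is obtained from it by deleting two edges and adding two edges.
\end{theorem}

\begin{remark}
The constants arise as follows. Replacing the edges $u_1u_2,u_3u_4$ with $u_2u_3,u_4u_1$ goes unnoticed if none of these four pairs closes a short cycle and, for $r=2$, two pairs of degrees agree. The expected number of such exchanges has order $n^4p^2e^{-4k}$ for $r=1$ and $n^4p^2e^{-4k}/(np)$ for $r=2$. When $k=\Theta(\ln n)$, both expressions equal $n^{4c_r+o(1)}e^{-4k}$.
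\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:unique} is a counting argument. It does not provide a polynomial-time assembly algorithm, and we do not know whether one exists near the threshold.
\end{remark}

\paragraph{Related work.}
In outline, our proof resembles the analysis of color refinement on sparse random graphs by Verbitsky and Zhukovskii \cite{VZ}. They show that two vertices with generic surroundings cannot be confused, since the paths leaving them soon run through independent randomness. They then use these vertices to pin down the exceptional ones, and they trace the remaining ambiguity to a few explicit local configurations, which are counted by the moment method. Our proof concerns edges, with two graphs in place of one. The difficulty here is that the paths around an edge identify it only if the edges of those paths have already been identified. The counting argument in Section \ref{ss:main-proof} breaks this circle.

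Several ingredients have earlier sources. Identifying an edge by the structure visible from both of its ends is the method of \cite{GM,JKRS}. Entropy estimates for a system of local isomorphisms between two graphs appear in \cite{HT}. The exchange of two edges lying on no short cycle is the obstruction found in \cite{JKRS}; our Theorem \ref{thm:switch} determines how long it persists. Enclosing an unknown set in a small container determined by a sample goes back to Kleitman and Winston \cite{KW}. For graphs of bounded average degree the required radius is logarithmic; see \cite{MS} for random regular graphs and \cite{DJM} for $G(n,p)$.

\paragraph{Structure of the paper and proof strategy.}
Section \ref{sc:twins} collects deterministic facts about twins. In Subsection \ref{ss:derivation}, we derive Theorem \ref{thm:threshold} from Theorems \ref{thm:unique} and \ref{thm:switch}.

Our Main Lemma (Lemma \ref{lem:main}) is proved in Section \ref{sc:random}. It says that the random graph and a typical twin of it can differ only in pairs of vertices joined by $o(k)$ paths of length $2r$. Suppose that the isomorphisms between the balls displace $m$ edges, each lying on many cycles of length $2r+1$. Every displaced edge of $G$ is recorded twice in the twin, once at each end, and each of these records is shared with another displaced edge. We delete $\Omega(m)$ displaced edges and show that they can be restored, by passing to the twin and back, from only $o(m\ln n)$ bits of advice. Deleting these edges multiplies the probability of the graph by $n^{\Omega(m)}$, so graphs of this kind are rare. The same argument works for all $m$.

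Theorems \ref{thm:unique} and \ref{thm:switch} are proved in Section \ref{sc:proofs}. Given Main Lemma, the former reduces to a first moment bound on alternating trails of bounded length. The latter is a second moment calculation.

\section{Twins: From local isomorphisms to reconstruction}
\label{sc:twins}

From now on, $r\in\{1,2\}$ is fixed, and graphs have vertex set $[n]$. A path of length $2r-1$ is called a \emph{link}, and a path of length $2r$ is called an \emph{arc}. Two vertices are \emph{linked} in a graph if it contains a link between them. We write $\kappa_G(uv)$ for the number of arcs between distinct vertices $u$ and $v$ in $G$. If $uv$ is an edge, then this is the number of cycles of length $2r+1$ through it.

\subsection{Slots and sound edges}
\label{ss:slots}

Let $G$ and $H$ be twins. Every vertex has the same degree in both graphs. Fix a root-preserving isomorphism $\varphi_v\colon B_r^G(v)\to B_r^H(v)$ for each $v\in[n]$.

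A \emph{slot} is an ordered pair $(v,u)$ with $vu\in E(G)$, so that every edge of $G$ has two slots. The \emph{child} of the slot $(v,u)$ is the edge $\{v,\varphi_v(u)\}$ of $H$. Every edge of $H$ is the child of exactly two slots, one at each of its ends. The edges of $G$ to which these slots belong are its \emph{parents}. An edge $vu$ of $G$ is \emph{sound} if $\varphi_v(u)=u$ and $\varphi_u(v)=v$, and \emph{unsound} otherwise. Note that all sound edges belong to $H$.

\begin{claim}\label{cl:slots}\hfill
\begin{enumerate}[\bf 1.]
\item For a slot $(v,u)$, the map $\varphi_v$ takes the arcs of $G$ between $v$ and $u$ bijectively to the arcs of $H$ between $v$ and $\varphi_v(u)$. In particular, $\kappa_H(f)=\kappa_G(e)$ whenever $e$ is a parent of $f$.
\item Neighbors $u,u'$ of $v$ in $G$ are linked in $G-v$ if and only if $\varphi_v(u),\varphi_v(u')$ are linked in $H-v$.
\item An edge of $H$ either is a sound edge of $G$ and its own only parent, or has two distinct unsound parents.
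\end{enumerate}
\end{claim}

\begin{proof}
Parts 1 and 2 hold because every cycle of length $2r+1$ through $v$ lies in the $r$-ball of $v$. For Part 3, consider an edge $vz$ of $H$. If one of its parents is sound, then this parent is $vz$, and both of its slots have the child $vz$. If the two parents coincide, then this edge contains both $v$ and $z$, so it equals $vz$ and is sound.
\end{proof}

\subsection{Alternating trails and switches}
\label{ss:trails}

\begin{claim}\label{cl:trail}
Let $G$ and $H$ be distinct twins. Then there is a closed walk $v_0v_1\ldots v_{2t}$ with $v_{2t}=v_0$ and $t\ge2$ whose $2t$ pairs $v_iv_{i+1}$ are distinct and belong alternately to $E(G)\setminus E(H)$ and $E(H)\setminus E(G)$. If $r=2$, the walk can be chosen so that every $v_i$ has the same degree as $v_0$ or $v_1$.
\end{claim}

\begin{proof}
For every $v$, the sets $N_G(v)\setminus N_H(v)$ and $N_H(v)\setminus N_G(v)$ have equal size. If $r=2$, they also have equal multisets of degrees, since the 2-ball of $v$ shows the degrees of its neighbors. At each $v$, match the incident edges of $E(G)\setminus E(H)$ with the incident edges of $E(H)\setminus E(G)$. For $r=2$, do this so that the other ends of matched edges have equal degrees. Following these matchings decomposes $E(G)\triangle E(H)$ into closed alternating trails. Any one of them has the required properties.
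\end{proof}

A quadruple $(u_1,u_2,u_3,u_4)$ of distinct vertices, indexed modulo 4, is a \emph{switch} in $G$ if it spans exactly the edges $u_1u_2$ and $u_3u_4$, and the graph $G'=G-\{u_1u_2,u_3u_4\}$ satisfies the following for all $i$:
\begin{itemize}
\item the distance between $u_i$ and $u_{i+1}$ exceeds $2r$;
\item the distance between $u_i$ and $u_{i+2}$ exceeds $2r-2$, and $B^{G'}_{r-1}(u_i)\cong B^{G'}_{r-1}(u_{i+2})$.
\end{itemize}
The second condition is vacuous for $r=1$.

\begin{claim}\label{cl:switch}
If $(u_1,u_2,u_3,u_4)$ is a switch in $G$, then $H=G'+\{u_2u_3,u_4u_1\}$ is a twin of $G$.
\end{claim}

\begin{proof}
Let $F\in\{G,H\}$, and call the two edges of $F$ outside $G'$ \emph{new}. All distances are measured in $G'$. Fix a vertex $w$. At most one $u_i$ is at distance less than $r$ from $w$. If there is none, then $B^F_r(w)$ and $B^{G'}_r(w)$ have the same vertices. They also have the same edges, because the ends of a new edge are at distance more than $2r$.

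Suppose that $u_i$ is at distance $a<r$ from $w$, and let $u_iu_j$ be the new edge at $u_i$. A path of length at most $r$ from $w$ in $F$ can use no other new edge. Hence the vertices of $B_r^F(w)$ are those of $B_r^{G'}(w)$ and $B^{G'}_{r-a-1}(u_j)$. These two balls are disjoint and not joined by an edge of $G'$, as otherwise $u_i$ and $u_j$ would be at distance at most $a+r+1+(r-a-1)=2r$. Neither ball contains $u_{j+2}$, so the second new edge does not appear. Thus $B_r^F(w)$ consists of the two balls and the edge $u_iu_j$. Passing from $G$ to $H$ replaces $u_j$ with $u_{j+2}$, which does not change the isomorphism type.
\end{proof}

\subsection{Derivation of Theorem \ref{thm:threshold} from Theorems \ref{thm:unique} and \ref{thm:switch}}
\label{ss:derivation}

We use the following results. They are not needed anywhere else.

\begin{theorem}[\cite{HT} for Part 1, \cite{JKRS} for Parts 2 and 3]\label{thm:known}
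There are positive constants $C,p_0,\delta_0,a_0$ such that whp $G(n,p)$ is
\begin{enumerate}[\bf 1.]
\item 1-reconstructible if $n^{-1/2}\ln^Cn\le p\le p_0$;
\item 2-reconstructible if $n^{-2/3-\delta_0}\le p\le n^{-1/2+\delta_0}$;
\item not $r$-reconstructible, for $r\in\{1,2\}$, if $p\gg n^{-5/4}$ and $k\le a_0\ln n$.
\end{enumerate}
\end{theorem}

If $H$ has the same multiset of $r$-balls as $G$, then a suitable relabeling makes $H$ a twin of $G$. Therefore, a graph with no twin other than itself is $r$-reconstructible. Theorem \ref{thm:unique} now proves Part 1 of Theorem \ref{thm:threshold} for $p\le n^{-1/3}$ if $r=1$, and for $p\le n^{-2/3-\delta_0}$ if $r=2$. Larger $p$ are covered by Parts 1 and 2 of Theorem \ref{thm:known}, since a 1-reconstructible graph is also 2-reconstructible. Part 2 of Theorem \ref{thm:threshold} follows from Theorem \ref{thm:switch} if $k\ge a_0\ln n$, and from Part 3 of Theorem \ref{thm:known} otherwise. If $p(n)$ moves between these ranges, we pass to subsequences.

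\section{Twins of the random graph}
\label{sc:random}

Let $G_n=G(n,p)$ and $d=np$, so that $k=d^{2r}/n$. Throughout this section, $\delta\in(0,1/5]$ is fixed, $n$ is large, and
\begin{equation}\label{eq:range}
k\ge1,\qquad d^{2r-1}\le n^{1-\delta}.
\end{equation}
In particular, $d\ge n^{1/4}$ and $p\le n^{-\delta}$. Implicit constants may depend on $\delta$.

An edge $e$ of a graph $G$ is \emph{thin} if $\kappa_G(e)<3k/4$. Put $J=k/\sqrt{\ln n}$, and let $A=A(\delta)$ be the constant provided by Claim \ref{cl:typical} below. We call $G$ \emph{typical} if it has the following properties.
\begin{enumerate}[\bf (T1)]
\item Any two vertices are joined by at most $A$ links and at most $Ak$ arcs. At most $A$ of these arcs pass through any given third vertex.
\item For any distinct vertices $v,u,z$, at most $J$ neighbors of $v$ are linked in $G-v$ to both $u$ and $z$.
\item At most $A$ of the arcs between any two vertices contain a thin edge.
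\end{enumerate}

\begin{lemma}[Main Lemma]\label{lem:main}
Assume \eqref{eq:range} and $k\ge\frac12\ln n$. Then whp every typical twin $H$ of $G_n$ satisfies $\kappa_{G_n}(e)\le3AJ$ for all $e\in E(G_n)\triangle E(H)$.
\end{lemma}

The restriction to typical twins is removed in Subsection \ref{ss:proof-unique}.

\subsection{Paths in the random graph}
\label{ss:paths}

We use the Chernoff bounds \cite[Theorem 2.1]{JLR}: a binomial random variable $M$ with mean $\mu$ satisfies $\bP(M\le x\mu)\le e^{-(1-x+x\ln x)\mu}$ for $0<x\le1$, and $\bP(M\ge t)\le(e\mu/t)^t$ for $t>0$.

All lower tail estimates for arcs come from one exposure procedure. Let $S\subset[n]$ have bounded size, and let $Q$ be a set of $j\ge1$ pairs in $S$. Expose the pairs inside $S$ and, if $r=2$, all other pairs meeting $S$. For $r=1$, let $U_u=\{u\}$ for $u\in S$, and let $R=[n]\setminus S$. For $r=2$, let $U_u$ consist of the vertices outside $S$ whose only neighbor in $S$ is $u$, and let $R$ consist of the vertices outside $S$ with no neighbor in $S$. The outcome is \emph{regular} if $r=1$, or if every $u\in S$ has at most $2d$ neighbors outside $S$ and $\bigl||U_u|-d\bigr|\le d^{2/3}$.

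A vertex of $R$ is a \emph{midpoint} if it has neighbors in both $U_u$ and $U_v$ for some $uv\in Q$. Such a vertex is the middle of an arc between $u$ and $v$ whose inner vertices lie outside $S$. Hence the number $M$ of midpoints is at most $\sum_{e\in Q}\kappa_{G_n}(e)$.

\begin{claim}\label{cl:midpoints}
Whatever the edges inside $S$, the outcome is regular with probability $1-n^{-\omega(1)}$. Given any regular outcome,
\begin{enumerate}[\bf 1.]
\item $\bP(M\le3jk/4)\le e^{-jk/30}$;
\item $\bP(M\le t)\le e^{-(1-o(1))jk}$ if $t=o(k)$;
\item $\bP(M=0)=(1+o(1))e^{-jk}$ if $k=O(\ln n)$.
\end{enumerate}
\end{claim}

\begin{proof}
For $r=2$, the size of $U_u$ and the number of neighbors of $u$ outside $S$ are binomial with mean $d+O(1)$. This gives the first assertion.

Fix a regular outcome, and let $q=d^{r-1}p\le n^{-\delta}$ and $\gamma=\min\{\delta,1/12\}$. The sets $U_u$ are disjoint, and the pairs between them and $R$ are unexposed. A vertex of $R$ has a neighbor in $U_u$ with probability $(1+O(n^{-\gamma}))q$, independently for different $u$. Two distinct pairs of $Q$ cover at least three vertices. By the Bonferroni inequalities, a vertex of $R$ is thus a midpoint with probability $(1+O(n^{-\gamma}))jq^2$. Since $|R|=n-O(d)$ and $nq^2=k$, the variable $M$ is binomial with mean $(1+O(n^{-\gamma}))jk$. Part 3 follows at once. Parts 1 and 2 follow from the Chernoff bound, as $\frac14+\frac34\ln\frac34>\frac1{30}$.
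\end{proof}

\begin{claim}\label{cl:typical}
There is $A=A(\delta)\ge1$ such that $G_n$ is whp typical if $k\ge\frac12\ln n$.
\end{claim}

\begin{proof}
\textit{(T1).} Let $h=\lceil3/\delta\rceil$ and $A_0=9h^2$. We first show that whp any two vertices are joined by at most $A_0$ links, and by at most $A_0$ arcs through a given third vertex. This is trivial for $r=1$, so let $r=2$. For $i\in\{2,3\}$, the expected number of pairs joined by $h$ internally disjoint paths of length $i$ is at most $n^2(d^i/n)^h=o(1)$. Suppose that there is no such pair. Every link between two given vertices passes through one of the fewer than $2h$ inner vertices of a maximal family of internally disjoint links. At most $2h$ links pass through each such vertex, so there are at most $4h^2$ links. An arc through a given vertex splits there into paths of lengths $(1,3)$, $(2,2)$, or $(3,1)$, so there are at most $9h^2$ such arcs.

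For $j=\lceil10k\rceil$, the expected number of pairs joined by $j$ internally disjoint arcs is at most $n^2k^j/j!\le n^2(e/10)^{10k}=o(1)$. Considering a maximal family again, we see that whp any two vertices are joined by at most $30A_0k$ arcs. We take $A=600A_0$.

\textit{(T2).} Fix $v,u,z$, and first consider only $G_n-v$. Let $I_i$ be the set of vertices reachable from both $u$ and $z$ by walks of length exactly $i$. Let $L_i$ be the set of vertices within distance $i$ of $\{u,z\}$, with $L_{-1}=\varnothing$. We show by induction that, with probability $1-n^{-\omega(1)}$,
\begin{equation}\label{eq:layers}
|I_i|=O(d^in^{-\delta})\quad\text{for }0\le i\le2r-1.
\end{equation}
We have $I_0=\varnothing$. For $i\ge1$, expose the pairs meeting $L_{i-2}$. This determines $L_{i-1}$ and the ends of all walks of length $i-1$ from $u$ and from $z$. The Chernoff bound for the degrees gives $|L_{i-1}|=O(d^{i-1})$ with probability $1-n^{-\omega(1)}$. Each vertex outside $L_{i-1}$ falls into $I_i$ independently, with probability at most $p|I_{i-1}|+p^2|L_{i-1}|^2$. Therefore, with probability $1-n^{-\omega(1)}$,
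$$
|I_i|=O\bigl(d^{i-1}+d|I_{i-1}|+d^{2i}/n+\ln^2n\bigr),
$$
which gives \eqref{eq:layers} by \eqref{eq:range}.

Now expose the pairs at $v$. The number of neighbors of $v$ in $I_{2r-1}$ is binomial with mean $O(kn^{-\delta})$. Since $J\to\infty$, it exceeds $J$ with probability at most $\bigl(O(n^{-\delta}\sqrt{\ln n})\bigr)^J=n^{-\omega(1)}$. The union bound over $v,u,z$ proves (T2).

\textit{(T3).} Assume the bounds obtained for (T1). An arc shares an inner vertex with at most $3A_0$ arcs having the same ends. So if (T3) fails, then some two vertices are joined by $j=200$ internally disjoint arcs, each with a distinguished thin edge. Fix a candidate for this configuration, with vertex set $S$ and set $Q$ of distinguished edges. If all edges of $Q$ are thin, then $M\le3jk/4$. By Claim \ref{cl:midpoints}, the expected number of configurations is at most
$$
n^2(4k)^j\bigl(e^{-jk/30}+n^{-\omega(1)}\bigr)\le n^2e^{-jk/40}+o(1)=o(1).\qedhere
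$$
\end{proof}

Property (T2) says that a vertex is identified by the neighbors of $v$ to which it is linked. We will use it in the following form.

\begin{claim}\label{cl:decode}
Let $F$ be a typical graph and $F'$ a subgraph of $F$. Let $u\ne v$, and let $\Lambda$ be a set of neighbors of $v$ in $F$, each linked to $u$ in $F-v$. Suppose that more than $J$ vertices of $\Lambda$ are linked to $u$ in $F'-v$. Then no other vertex has this property. In particular, $u$ is determined by $v$, $\Lambda$, and $F'$.
\end{claim}

\begin{proof}
Another such vertex $z$ would contradict (T2) for $v,u,z$.
\end{proof}

\subsection{Proof of Main Lemma (Lemma \ref{lem:main})}
\label{ss:main-proof}

Let $G$ and $H$ be typical twins with isomorphisms $\varphi_v$ as in Subsection \ref{ss:slots}. Define
$$
X=\{e\in E(G):e\text{ is unsound and }\kappa_G(e)\ge k/2\},\qquad m=|X|.
$$
We call a typical graph $G$ \emph{redundant} if $X\ne\varnothing$ for some choice of a typical twin $H$ and of the maps $\varphi_v$. Most of the work goes into showing that $G_n$ is whp not redundant. All asymptotic estimates below are uniform in $G$, $H$, and the maps $\varphi_v$.

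\subsubsection{Arcs around an unsound edge}

\begin{claim}\label{cl:support}
If $vu$ is unsound, then all but at most $2AJ$ arcs of $G$ between $v$ and $u$ contain an edge of $X$.
\end{claim}

\begin{proof}
By symmetry, assume that $z=\varphi_v(u)\ne u$. Consider an arc from $v$ to $u$ consisting of sound edges, and let $vu'$ be its first edge. Then $\varphi_v(u')=u'$, so $u'$ is a neighbor of $v$ in $H$. The rest of the arc links $u'$ to $u$ in $H-v$. By Claim \ref{cl:slots}, $u'$ is also linked to $z$ in $H-v$. By (T2) for $H$ there are at most $J$ such vertices $u'$, and by (T1) for $G$ there are at most $AJ$ such arcs. At most $A$ arcs contain a thin edge. Any other arc contains an unsound edge that is not thin, and this edge belongs to $X$.
\end{proof}

Let $(v,u)$ be a slot of an edge in $X$. For an arc $P$ of $G$ between $v$ and $u$, let $D(P)$ be the set of edges of $X$ that lie on $P$ or are parents of edges of $\varphi_v(P)$. Note that $|D(P)|\le12$.

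\begin{claim}\label{cl:family}
For every slot $(v,u)$ of an edge in $X$, there is a family $\cF(v,u)$ of at least $k/(111A)$ arcs of $G$ between $v$ and $u$ such that
\begin{enumerate}[\bf (a)]
\item for $P\in\cF(v,u)$, no edge of $P$ is thin in $G$, and no edge of $\varphi_v(P)$ is thin in $H$;
\item every $P\in\cF(v,u)$ contains an edge of $X$;
\item the arcs in $\cF(v,u)$ have distinct edges at $v$ and pairwise disjoint sets $D(P)$.
\end{enumerate}
\end{claim}

\begin{proof}
By (T3) for both graphs and Claim \ref{cl:support}, at least $k/2-2A-2AJ\ge k/3$ arcs satisfy (a) and (b). Every edge of an arc contains an inner vertex of that arc. So, by (T1), a given edge lies on at most $A$ of the arcs $P$, and on at most $A$ of the arcs $\varphi_v(P)$. An edge of $X$ is a parent of at most two edges, and hence belongs to at most $3A$ of the sets $D(P)$. Thus each arc is in conflict with at most $12\cdot3A+A=37A$ arcs under (c), including itself. A greedy choice yields the family.
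\end{proof}

\subsubsection{Choosing the edges to erase}

Assume that $X\ne\varnothing$, and put
$$
\alpha=(\ln n)^{-1/100},\qquad T=\frac{\alpha^{12}k}{444A}.
$$
Note that $T\to\infty$ and $J=o(T)$. Mark the edges of $X$ independently: each becomes a \emph{seed} with probability $\alpha$, becomes \emph{erasable} with probability $1/20$, and stays unmarked otherwise. Let $G^-$ be $G$ without the erasable edges. A non-thin edge $e$ of $G$ is \emph{weakened} if $\kappa_{G^-}(e)<k/2$.

An arc $P\in\cF(v,u)$ is \emph{clean} if all edges in $D(P)$ are seeds and no sound edge of $P$ or $\varphi_v(P)$ is weakened. The slot $(v,u)$ is \emph{good} if $\cF(v,u)$ contains at least $T$ clean arcs.

\begin{claim}\label{cl:good}
Each slot of an edge in $X$ is good with probability $1-o(1)$.
\end{claim}

\begin{proof}
Let $e$ be a non-thin edge of $G$, and write $\kappa=\kappa_G(e)\ge3k/4$. Each of the $\kappa$ arcs between its ends survives in $G^-$ with probability at least $4/5$, and shares an edge with at most $3A$ of these arcs. The number of survivors thus has mean at least $4\kappa/5$ and variance $O(\kappa)$. Since $k/2\le2\kappa/3$, Chebyshev's inequality shows that $e$ is weakened with probability $O(1/k)$.

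As $|\cF(v,u)|\le Ak$, the expected number of arcs $P\in\cF(v,u)$ with a weakened sound edge on $P$ or $\varphi_v(P)$ is $O(1)$. With probability $1-o(1)$, there are fewer than $T$ of them. By (c), the events that $D(P)$ consists of seeds are independent, and each has probability at least $\alpha^{12}$. The expected number of these events that occur is at least $4T$, so at least $2T$ occur with probability $1-o(1)$.
\end{proof}

For each $e\in X$, choose in advance one of its slots $(v,u)$, the \emph{main slot} of $e$, and let $z=\varphi_v(u)$. The edge $vz$ of $H$ is also the child of a slot $(z,w)$, where $\varphi_z(w)=v$. We call $(z,w)$ the \emph{pointer} to $e$. By Parts 1 and 3 of Claim \ref{cl:slots},
\begin{equation}\label{eq:pointer}
zw\in X\quad\text{and}\quad zw\ne e.
\end{equation}
We declare $e$ \emph{erased} if $e$ is erasable, $zw$ is not erasable, and both slots $(v,u)$ and $(z,w)$ are good. We declare $e$ \emph{exceptional} if its main slot is not good.

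Let $s$ be the number of erased edges, and let $t$ be the number of seeds plus the number of exceptional edges. By \eqref{eq:pointer} and Claim \ref{cl:good}, we have $\bE s\ge(\frac1{20}\cdot\frac{19}{20}-o(1))m\ge m/25$. Also $\bE t\le\eta^2m$ for some positive $\eta=\eta(n)\to0$. Hence $\bE(s-t/\eta)\ge m/30$, and we can fix a marking with
\begin{equation}\label{eq:marking}
s\ge m/30\quad\text{and}\quad t\le\eta s.
\end{equation}
In particular, $s\ge1$. Let $G_0$ be $G$ without the erased edges, so that $G^-\subseteq G_0\subseteq G$.

\subsubsection{Restoring the erased edges}

Let $Y$ be the set of edges $e$ of $G_0$ such that at least $T$ arcs of $G_0$ between the ends of $e$ contain a seed. The \emph{advice} consists of
\begin{enumerate}[\bf (i)]
\item the seeds, together with $\varphi_v(u)$ and $\varphi_u(v)$ for every seed $vu$;
\item the exceptional edges;
\item the set $X\cap Y$;
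\item the set of pointers to the erased edges.
\end{enumerate}

\begin{claim}\label{cl:advice}
The graph $G_0$ and items (i)--(iii) determine $X\cap E(G_0)$. Given $G_0$ and $s$, there are at most $n^{o(s)}$ possibilities for the advice.
\end{claim}

\begin{proof}
By (a), every edge of a clean arc is sound or belongs to $X$, and in the latter case it is a seed. So a clean arc lies in $G_0$, and by (b) it contains a seed. It follows that every non-exceptional edge of $X\cap E(G_0)$ belongs to $Y$. Exceptional edges are not erased. Therefore $X\cap E(G_0)$ is the union of the sets (ii) and (iii).

By \eqref{eq:marking}, there are at most $(n^4+1)^{2\eta s}=n^{o(s)}$ possibilities for (i) and (ii). The set $Y$ is determined by $G_0$ and (i). At most $Akt$ cycles of length $2r+1$ in $G$ contain a seed, and each edge of $Y$ lies on at least $T$ of them. Hence
$$
|Y|\le5Akt/T=O(s\alpha^{-12})=o(s\ln n),
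$$
which leaves $n^{o(s)}$ possibilities for (iii). Finally, (iv) is a set of slots of edges in $X\cap E(G_0)$, for which there are at most $2^{2m}\le2^{60s}$ possibilities.
\end{proof}

\begin{claim}\label{cl:restore}
The graph $G_0$ and the advice determine $G$.
\end{claim}

\begin{proof}
Call an edge $e$ of $G_0$ \emph{trusted} if $e\notin X$ and $\kappa_{G_0}(e)\ge k/2$. The trusted edges can be recognized by Claim \ref{cl:advice}, and they are sound by the definition of $X$. Call a slot $(x,y)$ \emph{known} if $xy$ is trusted or is a seed. For such a slot, the value $\varphi_x(y)$ is available. Let $K$ be the subgraph of $H$ formed by the children of the known slots.

A sound edge that is neither thin nor weakened is trusted. Together with (a) and Claim \ref{cl:slots}, this gives the following for every clean arc $P\in\cF(x,y)$:
\begin{equation}\label{eq:clean}
P\subseteq G_0,\qquad\text{all slots of edges of $P$ are known},\qquad\varphi_x(P)\subseteq K.
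\end{equation}
Indeed, each edge of $P$ is trusted or is a seed, and each edge of $\varphi_x(P)$ is trusted or has seeds as parents.

Let $(z,w)$ be a pointer from (iv), and let $(v,u)$ be the main slot of the corresponding erased edge. Thus $\varphi_z(w)=v$ and $\varphi_v(u)=z$. We recover $v$ first and then $u$.

\textit{Passing to $H$.} Compute
$$
\Lambda=\{\varphi_z(w'):(z,w')\text{ is known, and $w'$ is linked to $w$ in }G_0-z\}.
$$
By Claim \ref{cl:slots}, each vertex of $\Lambda$ is a neighbor of $z$ in $H$ and is linked to $v$ in $H-z$. Let $P\in\cF(z,w)$ be clean, with first edge $zw'$. By \eqref{eq:clean}, the vertex $\varphi_z(w')$ belongs to $\Lambda$ and is linked to $v$ in $K-z$. Since $(z,w)$ is good, (c) provides at least $T>J$ such vertices. Claim \ref{cl:decode}, applied to $K\subseteq H$, determines $v$.

\textit{Returning to $G$.} Knowing $v$ and $z$, compute
$$
\Lambda'=\{u':(v,u')\text{ is known, and $\varphi_v(u')$ is linked to $z$ in }K-v\}.
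$$
By Claim \ref{cl:slots}, each vertex of $\Lambda'$ is a neighbor of $v$ in $G$ and is linked to $u$ in $G-v$. Let $P\in\cF(v,u)$ be clean, with first edge $vu'$. By \eqref{eq:clean}, the vertex $u'$ belongs to $\Lambda'$ and is linked to $u$ in $G_0-v$. Since $(v,u)$ is good, there are at least $T>J$ such vertices. Claim \ref{cl:decode}, applied to $G_0\subseteq G$, determines $u$.

Doing this for all pointers restores all erased edges.
\end{proof}

\subsubsection{Completing the proof of Main Lemma}

For every redundant graph $G$, fix a twin, isomorphisms, and a marking as above. By Claim \ref{cl:restore}, distinct redundant graphs differ in $G_0$ or in the advice. Moreover,
$$
\bP(G_n=G)=\left(\frac p{1-p}\right)^s\bP(G_n=G_0)\le(2n^{-\delta})^s\,\bP(G_n=G_0).
$$
Summing over $s$, $G_0$, and the advice, we obtain from Claim \ref{cl:advice} that
$$
\bP(G_n\text{ is redundant})\le\sum_{s\ge1}\bigl(2n^{-\delta+o(1)}\bigr)^s=o(1).
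$$

By Claim \ref{cl:typical}, it remains to consider a typical graph $G$ that is not redundant. Let $H$ be a typical twin of $G$. Then $X=\varnothing$, and Claim \ref{cl:support} shows that $\kappa_G(e)\le2AJ$ for every unsound edge $e$. This applies to all edges in $E(G)\setminus E(H)$, which are therefore thin. An edge $f\in E(H)\setminus E(G)$ has an unsound parent, so $\kappa_H(f)\le2AJ$. An arc of $G$ between the ends of $f$ either lies in $H$ or contains a thin edge. By (T3), we get $\kappa_G(f)\le2AJ+A\le3AJ$. This proves Lemma \ref{lem:main}.

\section{Proofs of Theorem \ref{thm:unique} and Theorem \ref{thm:switch}}
\label{sc:proofs}

\subsection{Proof of Theorem \ref{thm:unique}}
\label{ss:proof-unique}

We may assume that $\delta\le1/5$. Since $c_r>1/2$, all results of Section \ref{sc:random} apply.

Being twins is an equivalence relation. All graphs in one class have the same number of edges, and hence the same probability. If a class has at least two members and at most one of them is typical, then at least half of its members are atypical. Consequently,
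\begin{multline*}
\bP(G_n\text{ has a twin }H\ne G_n)\\
\le2\,\bP(G_n\text{ is atypical})+\bP(G_n\text{ has a typical twin }H\ne G_n).
\end{multline*}
By Claim \ref{cl:typical}, it suffices to exclude typical twins.

Call a pair $e$ of vertices \emph{bare} if $\kappa_{G_n}(e)\le3AJ$, and recall that $J=o(k)$. By Main Lemma, whp every typical twin differs from $G_n$ only in bare pairs. If $k\ge3\ln n$, then whp there are no bare pairs, by Part 2 of Claim \ref{cl:midpoints} and the union bound. We may thus assume that $k=c\ln n$ with $c_r+\varepsilon\le c\le3$. Then $d=n^{1/(2r)+o(1)}$.

Let $L=\lceil9+1/\varepsilon\rceil$. Given a typical twin $H\ne G_n$, take the trail from Claim \ref{cl:trail}. If it has more than $2L$ pairs, keep only the first $2L$. We obtain a set $S$ of $a$ vertices and a set $Q$ of $2t$ bare pairs in $S$, of which $t$ are edges of $G_n$. Here
\begin{equation}\label{eq:cases}
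2\le t\le L\ \text{ and }\ a\le2t,\qquad\text{or}\qquad t=L\ \text{ and }\ a\le2t+1.
\end{equation}
If $r=2$, then every vertex of $S$ has the same degree as $v_0$ or $v_1$. We show that whp no such configuration exists.

For given $a$ and $t$, there are $O(n^a)$ candidates. Fix one, and run the exposure from Subsection \ref{ss:paths}. The $t$ edges are present with probability $p^t$. Given the edges inside $S$, the degrees of the vertices of $S$ are independent, and each takes any given value with probability $O(d^{-1/2})$. So, for $r=2$, the condition on the degrees holds with probability $O(d^{-(a-2)/2})$. If all pairs of $Q$ are bare, then $M\le6tAJ=o(k)$. Given a regular outcome, this has probability at most $n^{-2tc+o(1)}$. Irregular outcomes contribute $n^{-\omega(1)}$.

The expected number of configurations is therefore at most $n^{x+o(1)}+n^{-\omega(1)}$, where
\begin{align*}
x&=a-\frac t2-2tc\le(a-2t)-2\varepsilon t&&\text{for }r=1,\\
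x&=a-\frac{3t}4-\frac{a-2}8-2tc\le\frac78(a-2t)-\frac{t-2}8-2\varepsilon t&&\text{for }r=2.
\end{align*}
We have $x\le-4\varepsilon$ in the first case of \eqref{eq:cases}, and $x\le-1$ in the second. There are boundedly many choices of $a$ and $t$, so Markov's inequality completes the proof.

\subsection{Proof of Theorem \ref{thm:switch}}
\label{ss:proof-switch}

Write $k=c\ln n$ with $\varepsilon\le c\le c_r-\varepsilon$. Then $d=n^{1/(2r)+o(1)}$, and \eqref{eq:range} holds with $\delta=1/5$. By Claim \ref{cl:switch}, a switch produces a twin that differs from $G_n$ in exactly four pairs. The theorem thus follows from the next two lemmas. The first is a weak form of the robust asymmetry theorem of Kim, Sudakov, and Vu \cite{KSV}, and we include its short proof.

\begin{lemma}\label{lem:asymmetry}
Whp $|E(G_n)\triangle\sigma(E(G_n))|>4$ for every non-identity permutation $\sigma$ of~$[n]$.
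\end{lemma}

\begin{proof}
If $\sigma$ moves $t$ vertices, then it moves at least $t(n-2)/2$ pairs. From its cycles on pairs we can select at least $t(n-2)/6$ disjoint couples $\{e,\sigma(e)\}$ with $e\ne\sigma(e)$. Each couple independently contains exactly one edge with probability $2p(1-p)$, and in that case $\sigma(e)$ lies in the symmetric difference. The expected number of such couples is at least $td/4$, so there are at most four with probability at most $e^{-td/32}$. Finally, $\sum_{t\ge2}n^te^{-td/32}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:switch-exists}
Whp $G_n$ contains a switch.
\end{lemma}

\begin{proof}
Fix disjoint sets $V_1,\ldots,V_4\subset[n]$ of size $\lfloor n/4\rfloor$, and let $W$ be the number of switches in $V_1\times\cdots\times V_4$. Put $\theta=1$ for $r=1$ and $\theta=(4\pi d)^{-1/2}$ for $r=2$. By the local limit theorem, two independent $\Bin(n-O(1),p)$ variables are equal with probability $(1+o(1))(4\pi d)^{-1/2}$. By the Cauchy-Schwarz inequality, no other value of their difference is more likely. Define
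$$
\mu=\lfloor n/4\rfloor^4p^2\theta^2e^{-4k}=n^{4(c_r-c)+o(1)},
$$
and note that $\mu\to\infty$.

\textit{First moment.} Fix a quadruple. Let $S$ be its vertex set, and let $Q$ consist of the four pairs $u_iu_{i+1}$. The edges inside $S$ are as required with probability $(1+o(1))p^2$. For $r=1$, the quadruple is then a switch if there is no midpoint.

For $r=2$, let $N_i$ be the set of neighbors of $u_i$ outside $S$. With probability $(1+o(1))\theta^2$, we have $|N_1|=|N_3|$ and $|N_2|=|N_4|$, and these sizes differ from $d$ by at most $d^{2/3}$. Given the sizes, the sets $N_i$ are pairwise disjoint with probability $1-O(d^2/n)$. In this case $U_{u_i}=N_i$, and the outcome is regular. The union of the sets $N_i$ spans no edge with probability $1-O(d^2p)=1-o(1)$, independently of the pairs that determine the midpoints. If all this happens and there is no midpoint, then the quadruple is a switch.

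For both values of $r$, Part 3 of Claim \ref{cl:midpoints} now gives $\bE W\ge(1-o(1))\mu$.

\textit{Second moment.} Consider two quadruples. Let $S$ be the union of their vertex sets, and let $Q$ consist of the cyclically consecutive pairs of both. If both quadruples are switches, then there is no midpoint.

Suppose first that they are disjoint. Then four edges must be present and $|Q|=8$. For $r=2$, in addition, four disjoint pairs of vertices must have equal degrees. By Claim \ref{cl:midpoints}, the probability is at most $(1+o(1))p^4\theta^4e^{-8k}$. Disjoint quadruples thus contribute at most $(1+o(1))\mu^2$ to $\bE W^2$.

Suppose next that the quadruples agree in exactly $i\in\{1,2,3\}$ positions. Let them share $j$ consecutive pairs, of which $b$ are required to be edges. Then
$$
(i,j,b)\in\{(1,0,0),\ (2,0,0),\ (2,1,0),\ (2,1,1),\ (3,2,1)\}.
$$
Ignoring the conditions on the degrees, we bound the contribution of each type by
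$$
O\bigl(n^{8-i}p^{4-b}e^{-(8-j)k}\bigr)=O\left(\frac{\mu^2\theta^{-4}}{n^ip^be^{-jk}}\right).
$$
The denominator equals $n^{i-b(1-1/(2r))-jc+o(1)}$. In all five cases, it is at least $n^{3/4}$ for $r=1$ and at least $n^{11/16}$ for $r=2$. Since $\theta^{-4}\le n^{1/2+o(1)}$, these contributions are $o(\mu^2)$.

Altogether, $\bE W^2\le(1+o(1))\mu^2+\bE W\le(1+o(1))(\bE W)^2$. By Chebyshev's inequality, whp $W>0$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{DJM}
J.~Ding, Y.~Jiang, and H.~Ma.
\newblock Shotgun threshold for sparse Erd\H{o}s-R\'enyi graphs.
\newblock {\em IEEE Trans. Inform. Theory}, 69, 2023.

\bibitem{GM}
J.~Gaudio and E.~Mossel.
\newblock Shotgun assembly of Erd\H{o}s-R\'enyi random graphs.
\newblock {\em Electron. Commun. Probab.}, 27, 2022.

\bibitem{HT}
H.~Huang and K.~Tikhomirov.
\newblock Shotgun assembly of unlabeled Erd\H{o}s-R\'enyi graphs.
\newblock {\em Probab. Theory Related Fields}, 2025. arXiv:2108.09636.

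\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\newblock {\em Random Graphs}.
\newblock Wiley, 2000.

\bibitem{JKRS}
T.~Johnston, G.~Kronenberg, A.~Roberts, and A.~Scott.
\newblock Shotgun assembly of random graphs.
\newblock {\em Probab. Theory Related Fields}, 2025. arXiv:2211.14218.

\bibitem{KSV}
J.~H. Kim, B.~Sudakov, and V.~H. Vu.
\newblock On the asymmetry of random regular graphs and random graphs.
\newblock {\em Random Structures \& Algorithms}, 21:216--224, 2002.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston.
\newblock On the number of graphs without 4-cycles.
\newblock {\em Discrete Math.}, 41:167--172, 1982.

\bibitem{MR}
E.~Mossel and N.~Ross.
\newblock Shotgun assembly of labeled graphs.
\newblock {\em IEEE Trans. Network Sci. Eng.}, 6:145--157, 2019.

\bibitem{MS}
E.~Mossel and N.~Sun.
\newblock Shotgun assembly of random regular graphs.
\newblock arXiv:1512.08473, 2015.

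\bibitem{VZ}
O.~Verbitsky and M.~Zhukovskii.
\newblock Canonical labeling of sparse random graphs.
\newblock arXiv:2409.18109, 2024.

\end{thebibliography}

\end{document}
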